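\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}

\begin{document}

\title{Perfect points via isogenies of bounded height}
\author{Claude}
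\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic $p>0$. A theorem of Ambrosi determines when $A(K^{\perf})$ is finitely generated and when its infinitely $p$-divisible elements are torsion. We give a short proof of this theorem, in full generality, which uses no $p$-adic cohomology. We show that, after a finite extension of $K$, every perfect point becomes rational under a purely inseparable isogeny onto an abelian variety of bounded height. There are finitely many such varieties, and the theorem follows by taking a $p$-adic limit of isogenies.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finitely generated field of characteristic $p>0$ with algebraic closure $\overline K$. Put $K_n:=K^{1/p^n}$, so that $K^{\perf}=\bigcup_nK_n$ is the perfect closure of $K$. Let $A$ be a $K$-abelian variety. Homomorphisms and isogeny factors are taken over $K$. In \cite{Amb}, Ambrosi described the structure of $A(K^{\perf})$ by means of overconvergent $F$-isocrystals. In this paper we deduce his main theorem from a bound on the slopes of Lie algebras along a chain of inseparable isogenies.

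\subsection{Motivation}
The group $A(K)$ is finitely generated by \cite{LN}. Whether $A(K^{\perf})$ is too matters for the Mordell--Lang conjecture: Hrushovski's theorem \cite{Hru} covers finitely generated groups, and the case of groups of finite rank reduces to that of perfect points by \cite{GM}. The answer can be negative, even for ordinary abelian varieties with no isotrivial factor (\cite{Helm}), so one wants a criterion.

\subsection{Main results}
\subsubsection{Main result}
The criterion is the following.

\begin{theorem}[{Ambrosi, \cite[Theorem 3.1.1]{Amb}}]\label{main}
Suppose that every simple isogeny factor of $A$ has a $K$-point of infinite order.
\begin{enumerate}
\item The group $A(K^{\perf})$ fails to be finitely generated if and only if some non-zero idempotent of $\End(A)\otimes\Q_p$ acts as zero on the isogeny class of $A[p^\infty]^{\et}$.
\item All infinitely $p$-divisible elements of $A(K^{\perf})$ are torsion if and only if all simple isogeny factors of $A$ have positive $p$-rank.
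\end{enumerate}
\end{theorem}

Fix an integer $m\geq3$ prime to $p$. The following condition holds after a finite Galois extension of $K$:
\begin{equation}\label{level}
\text{the $K$-group schemes $\mu_m$ and $A[m]$ are constant.}\tag{$*$}
\end{equation}
We derive Theorem \ref{main} from a finiteness statement.

\begin{theorem}\label{finite}
Assume \eqref{level}. There is a finite set $\mathcal S$ of $K$-abelian varieties such that for every $y\in A(K^{\perf})$ there are $B\in\mathcal S$ and a purely inseparable isogeny $\phi:A\to B$ with $\phi(y)\in B(K)$.
\end{theorem}

\subsubsection{Comparison with previous results}
For ordinary $A$, Theorem \ref{main} is essentially due to R\"ossler \cite{RosII} and D'Addezio \cite{DA}. The only proof of the general case that we know is the one in \cite{Amb}. It establishes the overconvergence of the $F$-isocrystal of a $1$-motive, and then applies Kedlaya's full faithfulness theorem \cite{Ked}, the minimal slope theorem \cite{Tsu,DA}, P\'al's semisimplicity theorem \cite{Pal} and de Jong's $p$-adic Tate conjecture \cite{dJ}. We use none of these, and no Dieudonn\'e theory or flat cohomology. Our inputs are classical: the Lang--N\'eron theorem, semistable reduction and uniformization, group schemes of height one, and the Northcott property for abelian varieties.

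Several of our ideas come from earlier work. Differentiating an inseparable point goes back to Kim \cite{Kim} and R\"ossler \cite{RosI}. Lemma \ref{log} is a version of R\"ossler's theorem on logarithmic poles \cite{RosSel}, which we reprove. Dividing repeatedly by subgroups of height one, and then applying the Northcott property, is the method of R\"ossler \cite{RosII}. Yuan \cite{Yuan} found the same quotient process independently, over $\mathbb P^1$. The sequence \eqref{liesequence} underlies the formula for the change of height in \cite{Yuan,GLP}. The limit argument of Section \ref{limit} is modelled on Tate's \cite{Tate}, and the parallel treatment of (1) and (2), over $\Q_p$ and over $\Q$, follows \cite{Amb}.

R\"ossler and Yuan divide by a canonical subgroup, for which the height does not increase. Their applications to perfect points require $A$ to be ordinary or the base to be $\mathbb P^1$. The step that appears to be new is to divide by a subgroup that depends on the point, to let the height increase, and to control the minimal slope instead.

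\subsection{Strategy}
The derivatives of a point $y\in A(K_n)$ lie in $\Lie(A)\otimes_KK_n$. Their coordinates in a monomial basis of $K_n/K$ are vectors of $\Lie(A)$, whose poles are bounded independently of $y$ and $n$. These vectors generate the Lie algebra $\fh$ of a subgroup $H$ of height one, and the image of $y$ in $A/H$ is defined over $K_{n-1}$. Now $\Lie(A/H)$ is an extension of $\fh^{(p)}$ by a quotient of $\Lie(A)$, so
$$\mumin(\Lie(A/H))\geq\min\{\mumin(\Lie(A)),-c\}$$
for a constant $c$ which does not change along the process. This inequality can be iterated $n$ times without loss. Hence $y$ becomes rational on an abelian variety of bounded height.

\subsection{Organisation of the paper}
Section \ref{translation} restates both sides of Theorem \ref{main} in terms of modules over $\End(A)$. Section \ref{proof} proves Theorem \ref{main}, granting Theorem \ref{finite}. Section \ref{bounded}, which is independent of the previous two, proves Theorem \ref{finite}.

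\section{Divisible points and the Tate module}\label{translation}

\subsection{Divisible points}
Let $M$ and $\Gamma$ be the quotients of $A(K)$ and $A(K^{\perf})$ by their torsion subgroups. The group $M$ is free of finite rank by \cite{LN}. Since multiplication by $p^n$ factors through the $n$-th relative Frobenius, we have $p^nA(K_n)\subseteq A(K)$, and so $M\subseteq\Gamma\subseteq M[1/p]$. Set
$$W:=\Ker\Big(M\otimes\Z_p=\varprojlim_nM/p^nM\longrightarrow\varprojlim_n\Gamma/p^n\Gamma\Big).$$

\begin{lemma}\label{W}
The group $\Gamma$ is finitely generated if and only if $W=0$. Moreover, $\bigcap_np^n\Gamma=0$ if and only if $W\cap M=0$.
\end{lemma}
\begin{proof}
If $\Gamma$ is finitely generated, then $W=\Ker(M\otimes\Z_p\to\Gamma\otimes\Z_p)=0$. If not, $\Gamma$ lies in no $p^{-n}M$, so for every $n\geq1$ some $y_n\in\Gamma$ has order exactly $p^n$ modulo $M$. Then $p^ny_n\in M\setminus pM$, and any accumulation point of this sequence in the compact group $M\otimes\Z_p$ is a non-zero element of $W$. The second assertion holds because $W\cap M=M\cap\bigcap_np^n\Gamma$ and $\Gamma\subseteq M[1/p]$.
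\end{proof}

\subsection{The Tate module}
Put $T_p(A):=\varprojlim_nA[p^n](\overline K)$ and $V_p(A):=T_p(A)\otimes\Q$. A purely inseparable isogeny is bijective on $\overline K$-points, so it induces an isomorphism on $T_p$.

\begin{lemma}\label{faithful}
The algebra $\End(A)\otimes\Q_p$ acts faithfully on $V_p(A)$ if and only if it has no idempotent as in Theorem \ref{main}(1). The algebra $\End(A)\otimes\Q$ acts faithfully on $V_p(A)$ if and only if all simple isogeny factors of $A$ have positive $p$-rank.
\end{lemma}
\begin{proof}
An endomorphism of $A[p^\infty]^{\et}$ is determined by its action on $T_p(A)$, and a non-zero ideal of the semisimple algebra $\End(A)\otimes\Q_p$ contains a non-zero idempotent. This gives the first assertion. For the second, $\End(A)\otimes\Q$ is the product of the simple algebras $\End(A_i)\otimes\Q$, where the $A_i$ are the isotypic components of $A$. Such a factor acts faithfully exactly when $V_p(A_i)\neq0$.
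\end{proof}

\section{On the vanishing of \texorpdfstring{$W$}{W}}\label{proof}

In this section we grant Theorem \ref{finite}.

\subsection{Notation and statements}
First, the torsion subgroup of $A(K^{\perf})$ is finite. To see this we may assume \eqref{level}. The isogenies of Theorem \ref{finite} are injective on points, so each torsion point has the same order as a torsion point of one of the finitely generated groups $B(K)$, $B\in\mathcal S$. These orders are bounded.

It follows that $A(K^{\perf})$ is finitely generated if and only if $\Gamma$ is. It also follows that $A(K^{\perf})$ has an infinitely $p$-divisible point of infinite order if and only if $\bigcap_np^n\Gamma\neq0$. Indeed, a point which is infinitely $p$-divisible modulo torsion becomes infinitely $p$-divisible when multiplied by the order of the torsion subgroup.

For $\Lambda\in\{\Z,\Z_p\}$, let $E_\Lambda$ be the semisimple algebra $\End(A)\otimes\Lambda\otimes\Q$. By Lemmas \ref{W} and \ref{faithful}, parts (1) and (2) of Theorem \ref{main} are the cases $\Lambda=\Z_p$ and $\Lambda=\Z$ of the following.

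\begin{theorem}\label{main2}
Under the hypothesis of Theorem \ref{main}, we have $W\cap(M\otimes\Lambda)\neq0$ if and only if the action of $E_\Lambda$ on $V_p(A)$ is not faithful.
\end{theorem}

\subsection{The first implication}
Suppose that $0\neq u\in\End(A)\otimes\Lambda$ kills $T_p(A)$. A non-zero endomorphism of $A$ has finite kernel on some simple abelian subvariety, and this subvariety has a $K$-point of infinite order. So $\End(A)\to\End(M)$ is injective, and it remains so after tensoring with $\Lambda$. Hence there is $x\in A(K)$ with $u(x)\neq0$ in $M\otimes\Lambda$.

We claim that $u(x)\in W$. Given $n$, choose $u_n\in\End(A)$ congruent to $u$ modulo $p^n$, and $z\in A(\overline K)$ with $p^nz=x$. For $\sigma\in\Aut(\overline K/K)$, the point $\sigma z-z$ lies in $A[p^n](\overline K)=T_p(A)/p^n$, which $u_n$ kills. So $u_n(z)$ is fixed by every $\sigma$, that is, $u_n(z)\in A(K^{\perf})$. Thus $u_n(x)=p^nu_n(z)$ has its class in $p^n\Gamma$, which proves the claim.

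\subsection{The second implication}\label{limit}
Let $0\neq x\in W\cap(M\otimes\Lambda)$. We show that $E_\Lambda$ does not act faithfully.

\subsubsection{Extending the field}
Let $K'/K$ be a finite Galois extension. Then $x$ gives a non-zero element of the corresponding group over $K'$. The annihilator of $V_p(A)$ in $\End(A_{K'})\otimes\Lambda\otimes\Q$ is a two-sided ideal of a semisimple algebra, and it is stable under $\Gal(K'/K)$. If it is non-zero, its unit element is a non-zero Galois invariant element, and so lies in $E_\Lambda$. We may therefore assume \eqref{level}.

\subsubsection{A limit of isogenies}
For every $n$, choose $x_n\in M$ congruent to $x$ modulo $p^n$, and write $x_n=p^ny_n$ with $y_n\in\Gamma$. Apply Theorem \ref{finite} to lifts of the $y_n$. For infinitely many $n$, the resulting isogenies $\phi_n$ have the same target $B$. Let $M_B$ be $B(K)$ modulo torsion. For these $n$ we have $\phi_n(x_n)=p^n\phi_n(y_n)\in p^nM_B$, hence
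$$\phi_n(x)\in p^n(M_B\otimes\Z_p).$$
Let $\phi$ be an accumulation point of these $\phi_n$ in the compact group $\Hom(A,B)\otimes\Z_p$. Then $\phi(x)=0$. Also $T_p(\phi)$ is an isomorphism, because it is congruent modulo $p$ to some $T_p(\phi_n)$. Composing $\phi$ with an isogeny $B\to A$, we obtain $u\in E_{\Z_p}$ which kills $x$ and acts invertibly on $V_p(A)$.

\subsubsection{The idempotent}
The annihilator of $x$ in $E_\Lambda$ is a left ideal, so it equals $E_\Lambda f$ for an idempotent $f$. We have $f\neq1$ because $x\neq0$. By flatness, the annihilator of $x$ in $E_{\Z_p}$ is $E_{\Z_p}f$. Hence $u(1-f)=0$. As $u$ is invertible on $V_p(A)$, the non-zero element $1-f\in E_\Lambda$ kills $V_p(A)$. This proves Theorem \ref{main2}, and with it Theorem \ref{main}.\qed

\section{Boundedness}\label{bounded}

We now prove Theorem \ref{finite}, so we assume \eqref{level}. Let $g:=\dim A$ and let $d$ be the transcendence degree of $K/\F_p$. There is nothing to prove unless $g,d\geq1$.

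\subsection{Preliminaries}
Fix a normal integral closed subscheme $X$ of a projective space over $\F_p$, with function field $K$. A prime divisor $v$ of $X$ has a local ring $\cO_v$, a uniformizer $\pi_v$ and a degree $\deg v>0$. Principal divisors have degree zero. For a Weil divisor $D=\sum D_v\,v$, put $\cO_v(D):=\pi_v^{-D_v}\cO_v$.

\subsubsection{Slopes}
By a \emph{bundle} we mean a finite-dimensional $K$-vector space $U$ with an $\cO_v$-lattice $U_v$ for each $v$, such that any basis of $U$ is a basis of $U_v$ for almost all $v$. Its degree is the degree of the divisor of a non-zero vector of $\det U$, taken with respect to the lattices $\det U_v$. Subspaces carry the intersected lattices and quotients carry the image lattices, so that $\deg U=\deg U'+\deg(U/U')$ for $U'\subseteq U$. Let $\mumin(U)$ be the infimum of $\deg N/\dim N$ over the non-zero quotients $N$ of $U$. We say that $\xi\in U$ has \emph{poles bounded by $D$} if $\xi\in\pi_v^{-D_v}U_v$ for all $v$.

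\begin{lemma}\label{slopes}
Let $U',U,U''$ be bundles.
\begin{enumerate}
\item If $U$ is spanned by vectors with poles bounded by $D$, then $\mumin(U)\geq-\deg D$. In particular, $\mumin(U)>-\infty$ for every $U$.
\item If linear maps $U'\to U\to U''$ induce exact sequences $U'_v\to U_v\to U''_v\to0$ for all $v$, then $\mumin(U)\geq\min\{\mumin(U'),\mumin(U'')\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a quotient of $U$. In (1), $N$ has a basis with poles bounded by $D$, and the wedge product of this basis has poles bounded by $(\dim N)D$. In (2), let $N'\subseteq N$ be the image of $U'$. Its lattices as a subspace of $N$ contain its lattices as a quotient of $U'$, so its degree is at least the degree of that quotient. The bundle $N/N'$ is a quotient of $U''$. Now add the degrees of $N'$ and $N/N'$.
\end{proof}

\subsubsection{Heights}
Let $\mathcal I$ be the class of abelian varieties that receive a purely inseparable isogeny from $A$. For $B\in\mathcal I$ the group $B[m]$ is constant, so $B$ has semistable reduction at every $v$ (\cite[IX, 4.7]{SGA7}). Its places of bad reduction are those of $A$. Let $\cB_v$ be the identity component of its N\'eron model over $\cO_v$. This is the unique semiabelian model of $B$ (\cite[7.4, Proposition 3]{BLR}). The lattices $\Lie(\cB_v)$ make $\Lie(B)$ a bundle, and the \emph{height} of $B$ is $h(B):=-\deg\Lie(B)$.

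We need the Northcott property, familiar from the work of Zarhin, Mori and Moret-Bailly on the Tate conjecture (see \cite[XI--XII]{MB}).

\begin{fact}\label{northcott}
For every $C$, there are finitely many $K$-isomorphism classes of $B\in\mathcal I$ with $h(B)\leq C$.
\end{fact}
\begin{proof}
We recall the standard argument. The variety $Z:=(B\times B^\vee)^4$ has a principal polarization by Zarhin's trick (\cite[IX.1]{MB}). Since $h(B^\vee)=h(B)$ (\cite[IX, 2.4]{MB}), we have $h(Z)=8h(B)$. By \eqref{level}, $Z$ has a symplectic level $m$ structure, so it defines a $K$-point $z$ of the fine moduli space $\mathcal A_{8g,m}$. By \cite[IV.6.7 and V.2.5]{FC}, modular forms of some weight $w>0$ embed $\mathcal A_{8g,m}$ in a projective space, and they generate the $w$-th power of the Hodge line bundle of every semiabelian degeneration over a discrete valuation ring. So $z$ has Weil height $w\,h(Z)\leq8wC$.

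The ratios of the coordinates of $z$ therefore have polar divisors of bounded degree. Since $X$ is projective over a finite field, there are finitely many such divisors, and finitely many functions with a given polar divisor. So there are finitely many $Z$. Finally, an abelian variety has finitely many abelian subvarieties up to isomorphism (\cite{LOZ}).
\end{proof}

\subsection{Passing to Lie algebras}
Let $B\in\mathcal I$, $n\geq1$, $q:=p^n$ and $y\in B(K_n)$. A derivation $\delta$ of $K_n$ kills $K_n^p\supseteq K$, so $a\mapsto a+\varepsilon\delta(a)$ is a map of $K$-algebras $K_n\to K_n[\varepsilon]$, where $\varepsilon^2=0$. Let $y_\delta\in B(K_n[\varepsilon])$ be the image of $y$ under this map, and set
$$\delta y:=y_\delta-y\in\Ker\big(B(K_n[\varepsilon])\to B(K_n)\big)=\Lie(B)\otimes_KK_n.$$
The same definition applies to any commutative algebraic or rigid analytic group. It is additive in $y$ and compatible with homomorphisms. For a point $a$ of $\Gm$ it gives $\delta(a)/a$.

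\begin{lemma}\label{log}
Let $R:=\cO_v^{1/q}$. Suppose that $\delta(R)\subseteq R$ and, if $B$ has bad reduction at $v$, that $\delta(R)$ lies in the maximal ideal of $R$. Then $\delta y\in\Lie(\cB_v)\otimes_{\cO_v}R$.
\end{lemma}
\begin{proof}
For an $R$-point of a smooth commutative $\cO_v$-group scheme, the construction can be carried out over $R[\varepsilon]$, so its derivative is integral. This settles the case of good reduction.

In the case of bad reduction, we may replace $\cO_v$ by a finite unramified extension $\cO$ of its completion, $R$ by $R\otimes_{\cO_v}\cO$ and $\delta$ by $\delta\otimes1$. The new $R$ is a discrete valuation ring with the same uniformizer. Let $L$ be its fraction field. Then $\delta(a)/a\in R$ for all $a\in L^\times$, since this holds for units and for a uniformizer.

For suitable $\cO$, Raynaud's uniformization (\cite[Section 1]{BL}) provides an extension $G$ of an abelian $\cO$-scheme by a split torus $\Gm^s$, and an analytic homomorphism $\rho$ from the generic fibre of $G$ to $B$. The map $\rho$ is the quotient by a constant lattice $\Z^s$, and it identifies the formal completions of $G$ and $\cB_v$ along their special fibres. Hence $d\rho$ identifies $\Lie(G)$ with $\Lie(\cB_v)\otimes\cO$. Also $\rho$ is surjective on $L$-points, because a continuous homomorphism from a Galois group to $\Z^s$ is trivial.

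Since $G/\Gm^s$ is proper and $\Gm^s$-torsors over $R$ are trivial, $G(L)$ is generated by $G(R)$ and $\Gm^s(L)$. We have seen that the points of both subgroups have their derivatives in $\Lie(G)\otimes R$.
\end{proof}

Fix a separating transcendence basis $t_1,\dots,t_d$ of $K/\F_p$ and put $\partial_i:=\partial/\partial t_i$. The monomials $t^{\alpha/q}$, for $\alpha\in\{0,\dots,q-1\}^d$, form a basis of $K_n/K$. The formula $\delta_i(f^{1/q}):=(\partial_if)^{1/q}$ defines derivations $\delta_1,\dots,\delta_d$ of $K_n$, whose common kernel is $K_{n-1}$. Reading $y$ in affine coordinates, we get
\begin{equation}\label{descent}
y\in B(K_{n-1})\iff\delta_1y=\dots=\delta_dy=0.
\end{equation}
Define vectors $\xi_{i,\alpha}\in\Lie(B)$ by
$$\delta_iy=\sum_\alpha\xi_{i,\alpha}\otimes t^{\alpha/q}.$$

\begin{proposition}\label{poles}
There is an effective divisor $D$, independent of $B$, $n$ and $y$, which bounds the poles of all the $\xi_{i,\alpha}$.
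\end{proposition}
\begin{proof}
For $\beta\in\{0,\dots,p-1\}^d$, define the Cartier operators $c_\beta:K\to K$ by
$$f^{1/p}=\sum_\beta c_\beta(f)\,t^{\beta/p},$$
so that $c_\beta(a^pf)=a\,c_\beta(f)$. As in the usual proofs of Christol's theorem on algebraic power series, we look for a bound on poles which these operators preserve.

The $\partial_i$ and the $c_\beta$ are linear forms on the generic fibres of the coherent sheaves $\Omega^1_X$ and $F_*\cO_X$. So there is an effective divisor $D'$ such that they all map $\cO_v$ into $\cO_v(D')$, for every $v$. Enlarge $D'$ so that it contains the places of bad reduction of $A$, and put $D:=pD'$. Then
$$c_\beta(\cO_v(D))=\pi_v^{-D'_v}c_\beta(\cO_v)\subseteq\cO_v(2D')\subseteq\cO_v(D).$$
The coordinates of $f^{1/q}$ in the basis $(t^{\alpha/q})$ are the elements $c_{\beta_1}\cdots c_{\beta_n}(f)$. Therefore
\begin{equation}\label{cartier}
\cO_v(D)^{1/q}\subseteq\bigoplus_\alpha\cO_v(D)\,t^{\alpha/q}.
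\end{equation}
The derivation $\pi_v^{D_v}\partial_i$ maps $\cO_v$ into $\pi_v^{(p-1)D'_v}\cO_v$. So Lemma \ref{log} applies to $\pi_v^{D_v/q}\delta_i$, and gives $\delta_iy\in\Lie(\cB_v)\otimes_{\cO_v}\cO_v(D)^{1/q}$. We conclude by \eqref{cartier}.
\end{proof}

\subsection{Construction of the isogeny}
We use the following form of the Lie correspondence (\cite[VII$_{\mathrm A}$, Section 7]{SGA3}). Let $G$ be a smooth commutative group scheme over a local $\F_p$-algebra. A direct summand of $\Lie(G)$ of rank $r$ which is stable under $\xi\mapsto\xi^{[p]}$ is the Lie algebra of a unique finite flat subgroup, of order $p^r$, of the kernel of the relative Frobenius $F_G:G\to G^{(p)}$. This is compatible with base change.

\begin{proposition}\label{step}
Let $B\in\mathcal I$, $n\geq1$ and $y\in B(K_n)$. There is a purely inseparable isogeny $\phi:B\to B'$ such that $\phi(y)\in B'(K_{n-1})$ and
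$$\mumin(\Lie(B'))\geq\min\{\mumin(\Lie(B)),\,-p^g\deg D\}.$$
\end{proposition}
\begin{proof}
Let $\fh\subseteq\Lie(B)$ be the smallest subspace which contains the $\xi_{i,\alpha}$ and is stable under $[p]$. Let $r$ be its dimension, $H\subseteq\Ker(F_B)$ the corresponding subgroup, and $\phi:B\to B':=B/H$ the quotient map. Since $d\phi$ kills $\fh$, we have $\delta_i(\phi(y))=d\phi(\delta_iy)=0$ for all $i$. So $\phi(y)\in B'(K_{n-1})$ by \eqref{descent}.

The map $[p]$ is additive and $p$-linear, and $\dim\Lie(B)=g$. Hence $\fh$ is spanned by the iterates $\xi_{i,\alpha}^{[p^j]}$ with $0\leq j<g$. Since $[p]$ preserves each lattice $\Lie(\cB_v)$, these vectors have poles bounded by $p^{g-1}D$, by Proposition \ref{poles}. So the Frobenius pullback $\fh^{(p)}$, with the lattices $\fh_v^{(p)}$, is spanned by vectors with poles bounded by $p^gD$. Lemma \ref{slopes}(1) gives
\begin{equation}\label{hbound}
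\mumin(\fh^{(p)})\geq-p^g\deg D.
\end{equation}

Write $F_B=\psi\circ\phi$ with $\psi:B'\to B^{(p)}$, and fix $v$. The direct summand $\fh_v=\fh\cap\Lie(\cB_v)$ is stable under $[p]$, so $H$ extends to a finite flat subgroup $\cH\subseteq\Ker(F_{\cB_v})$ with Lie algebra $\fh_v$. The quotient $\cB_v/\cH$ is semiabelian, so it is $\cB'_v$. Thus $\phi$ and $\psi$ extend to isogenies $\cB_v\to\cB'_v\to\cB_v^{(p)}$, of degrees $p^r$ and $p^{g-r}$ on each fibre.

The composites $\psi\circ\phi$ and $\phi^{(p)}\circ\psi$ are the Frobenius maps of $\cB_v$ and $\cB'_v$, so they have zero differential. As $\Ker(d\phi^{(p)})=\fh_v^{(p)}$, we get a complex
\begin{equation}\label{liesequence}
0\to\Lie(\cB_v)/\fh_v\xrightarrow{d\phi}\Lie(\cB'_v)\xrightarrow{d\psi}\fh_v^{(p)}\to0
\end{equation}
of free $\cO_v$-modules of ranks $g-r$, $g$ and $r$. Consider it on the special fibre. The first map is injective there, because the kernel of $d\phi$ is the Lie algebra of the fibre of $\cH$. The group $\Ker(\psi)$ has order $p^{g-r}$, so its Lie algebra has dimension at most $g-r$, and $d\psi$ has rank at least $r$. Hence \eqref{liesequence} is exact on the special fibre, and so it is exact. The proposition now follows from \eqref{hbound} and Lemma \ref{slopes}(2).
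\end{proof}

\subsection{End of the proof}
Put $c:=\max\{-\mumin(\Lie(A)),\,p^g\deg D\}$, which is finite by Lemma \ref{slopes}(1). Let $y\in A(K^{\perf})$, say $y\in A(K_n)$. Proposition \ref{step} preserves the inequality $\mumin\geq-c$. Applying it $n$ times, we obtain a purely inseparable isogeny $\phi:A\to B$ with $\phi(y)\in B(K)$ and $\mumin(\Lie(B))\geq-c$. In particular
$$h(B)=-\deg\Lie(B)\leq gc.$$
This bound does not depend on $y$. By Fact \ref{northcott}, the varieties $B$ fall into finitely many isomorphism classes, which proves Theorem \ref{finite}.\qed

\end{document}
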